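\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumerate,cite,url}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\setsep{:\;}
\def\qe{\mathbb{Q}}
\def\M{\mathcal M}
\def\S{\mathcal S}
\def\R{\mathcal R}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\cl{\operatorname{cl}}
\def\spn{\operatorname{sp}}
\def\lelex{\leq_{\mathrm{lex}}}
\def\ltlex{<_{\mathrm{lex}}}

\title{Separable determination beyond metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rich families, suitable models and $\omega$-monotone mappings are known to give the same separable determination theorems in Banach spaces and, more generally, in metrizable spaces. We prove in ZFC that this is false for general topological spaces. It fails for a zero-dimensional Hausdorff space of cardinality $\aleph_2$ and for a locally convex space of algebraic dimension $\aleph_2$. In both cases $\aleph_2$ is the least possible value.

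In the positive direction, we extend the equivalence to all countably tight spaces with a point-countable $\pi$-base, in particular to countably tight compact spaces, and to all scattered spaces.
\end{abstract}
\maketitle

For a topological space $X$, let $\S(X)$ be the family of its closed separable subsets. A separable determination theorem says that a property holds in $X$ exactly when it holds in $F$, for all $F$ in a large subfamily of $\S(X)$. Three meanings of the word ``large'' are in use. The first is due to J.~M.~Borwein and W.~B.~Moors \cite{boMo}.

\begin{definition}
A family $\F\subset\S(X)$ is \emph{rich} if every separable subset of $X$ lies in a member of $\F$ (the family is \emph{cofinal}) and $\overline{\bigcup_n F_n}\in\F$ whenever $F_0\subset F_1\subset\dots$ belong to $\F$ (the family is \emph{$\sigma$-closed}).
\end{definition}

We take the other two from M.~C\'uth \cite{c18}. Given a finite list of formulas $\Phi$ and a countable set $Y$, we write $M\prec(\Phi;Y)$ if $M\supset Y$ is a countable set for which the formulas of $\Phi$ are absolute. We put $X_M:=\overline{X\cap M}$. A mapping $\phi:[I]^{\leq\omega}\to[J]^{\leq\omega}$ is \emph{$\omega$-monotone} if it preserves inclusions and unions of increasing sequences.

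\begin{definition}
A family of the form $\{X_M\setsep M\prec(\Phi;Y)\}$ is called \emph{large in the sense of suitable models}. A family of the form $\{\overline{\phi(C)}\setsep C\in[X]^{\leq\omega}\}$, where $\phi:[X]^{\leq\omega}\to[X]^{\leq\omega}$ is $\omega$-monotone and $\phi(C)\supset C$ for all $C$, is called \emph{large in the sense of $\omega$-monotone mappings}.
\end{definition}

A family $\F\subset\S(X)$ has a subfamily of one of these two kinds if and only if it has a subfamily of the other kind, see Proposition~\ref{p:large}. We then say simply that $\F$ is \emph{large}. In every topological space, rich families are large \cite[Theorems 4 and 19]{c18}. Thus the three methods are equivalent in $X$ precisely when $X$ has the following property.

\begin{definition}
A topological space $X$ has \emph{property} (R) if every large family $\F\subset\S(X)$ contains a rich family.
\end{definition}

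C\'uth and O.~Kalenda \cite{cuthKalenda} established (R) for Banach spaces which have a fundamental minimal system or density $\aleph_1$. The main result of \cite{c18} gives (R) for all spaces homeomorphic to a Banach space. L.~Candido, C\'uth and O.~Smetana \cite[Section 2]{ccs} extended it to metrizable spaces, which is the most general result known to us. The last two proofs rest on H.~Toru\'nczyk's topological classification of Banach spaces \cite{To81}.

It is natural to ask whether any assumption on $X$ is needed. Our main result is that some assumption is needed, even for locally convex spaces. No axioms beyond ZFC are used.

\begin{thm}\label{t:main1}
Each of the following classes contains a space without property \textup{(R)}:
\begin{enumerate}[\upshape (i)]
\item zero-dimensional Hausdorff spaces of cardinality $\aleph_2$ in which countable sets have countable closures;
\item countably tight Hausdorff spaces of cardinality $\aleph_2$;
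\item Hausdorff locally convex spaces of algebraic dimension $\aleph_2$.
\end{enumerate}
In \textup{(iii)}, the large family with no rich subfamily consists of linear subspaces.
\end{thm}

Our second result enlarges the class of spaces in which the methods do agree. Recall that a \emph{$\pi$-base} is a family of nonempty open sets such that every nonempty open set contains one of them.

\begin{thm}\label{t:main2}
A topological space $X$ has property \textup{(R)} in each of the following cases:
\begin{enumerate}[\upshape (i)]
\item $X$ is countably tight and has a point-countable $\pi$-base;
\item $X$ is a countably tight compact Hausdorff space;
\item $X$ is scattered;
\item $X$ is a union of at most $\aleph_1$ separable subspaces.
\end{enumerate}
\end{thm}

Metrizable spaces satisfy (i). So we recover the results quoted above, and the proof does not use Toru\'nczyk's theorem. Case (ii) covers, for instance, all Corson and all Rosenthal compacta. Case (iv) covers all spaces of cardinality at most $\aleph_1$ and all topological vector spaces of dimension at most $\aleph_1$. Hence the two theorems together give the exact threshold.

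\begin{corollary}
For a cardinal $\kappa$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item all topological spaces of cardinality at most $\kappa$ have property \textup{(R)};
\item all Tychonoff spaces of cardinality at most $\kappa$ have property \textup{(R)};
\item all Hausdorff locally convex spaces of algebraic dimension at most $\kappa$ have property \textup{(R)};
\item $\kappa\leq\aleph_1$.
\end{enumerate}
\end{corollary}

Our methods leave two natural classes undecided.

\begin{question}
Does every compact Hausdorff space have property \textup{(R)}?
\end{question}

\begin{question}
Does every first countable Tychonoff space have property \textup{(R)}?
\end{question}

Our notation is as follows. The symbols $[I]^{\leq\omega}$ and $[I]^{<\omega}$ denote the families of countable and of finite subsets of $I$. An ordinal is the set of its predecessors. No separation axioms are assumed unless stated. Vector spaces are real, and $\spn A$ and $\spn_\qe A$ are the linear and the rational linear span of $A$. For stationary sets, Fodor's pressing down lemma and independent families we refer to \cite{jech}.

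\section{Comparison of large families with clubs}\label{s:clubs}

In this section we describe large families without reference to formulas. The material is essentially known; compare \cite{c18,ccs}.

A \emph{club} in $[I]^{\leq\omega}$ is a cofinal subfamily closed under unions of increasing sequences. The intersection of two clubs is a club. If $\phi:[I]^{\leq\omega}\to[I]^{\leq\omega}$ is $\omega$-monotone and $\phi(A)\supset A$ for all $A$, then the fixed points of $\phi$ form a club.

Given $f:[I]^{<\omega}\to[I]^{\leq\omega}$, we call $A\subset I$ \emph{$f$-closed} if $f(a)\subset A$ for all finite $a\subset A$. Let $\cl_f(A)$ be the least $f$-closed superset of $A$. The mapping $\cl_f$ is $\omega$-monotone on $[I]^{\leq\omega}$, so the countable $f$-closed sets form a club. The following converse goes back to D.~W.~Kueker \cite{kueker}.

\begin{fact}\label{f:kueker}
For every club $\C$ in $[I]^{\leq\omega}$ there is $f:[I]^{<\omega}\to[I]^{\leq\omega}$ such that all countable $f$-closed sets belong to $\C$.
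\end{fact}
\begin{proof}
By recursion on $|a|$, choose $f(a)\in\C$ containing $a$ and all $f(b)$ with $b\subsetneq a$. A countable $f$-closed set is the union of an increasing sequence of sets $f(a)$.
\end{proof}

We need two standard facts about suitable models. For the first see \cite[Section 2]{c12}. In the second, $M(A)$ is the Skolem hull of $A\cup Y$ in a fixed set containing $I\cup Y$ for which all subformulas of the formulas in $\Phi$ are absolute; see \cite[Section 2]{cuthKalenda}.

\begin{fact}\label{f:models}\hfil
\begin{enumerate}[\upshape (i)]
\item There are $\Phi_0$ and $Y_0$ such that every $M\prec(\Phi_0;Y_0)$ has the following properties: finite subsets of $M$ are elements of $M$; countable elements of $M$ are subsets of $M$; and $f(x)\in M$ whenever $f\in M$ is a function and $x\in M\cap\operatorname{Dom}f$.
\item For all $\Phi$, $Y$ and every set $I$ there is an $\omega$-monotone mapping $A\mapsto M(A)$ on $[I]^{\leq\omega}$ such that $A\subset M(A)$ and $M(A)\prec(\Phi;Y)$.
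\end{enumerate}
\end{fact}

\begin{proposition}\label{p:large}
For a topological space $X$ and $\F\subset\S(X)$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\F$ contains a family large in the sense of suitable models;
\item $\F$ contains a family large in the sense of $\omega$-monotone mappings;
\item $\F\supset\{\overline C\setsep C\in\C\}$ for some club $\C$ in $[X]^{\leq\omega}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i)$\Rightarrow$(ii), use Fact~\ref{f:models}(ii) with $I=X$ and put $\phi(C):=X\cap M(C)$. For (ii)$\Rightarrow$(iii), take the fixed points of $\phi$. For (iii)$\Rightarrow$(i), take $f$ from Fact~\ref{f:kueker}. If $M\prec(\Phi_0;Y_0\cup\{f\})$, then $X\cap M$ is $f$-closed, so $X_M\in\F$.
\end{proof}

We shall refute (R) by means of the next lemma.

\begin{lemma}\label{l:criterion}
Let $X$ be a topological space and $\C$ a club in $[X]^{\leq\omega}$. Suppose that every club $\D\subset\C$ contains a sequence $(C_n)$ such that $C_n\subset\overline{C_{n+1}}$ for all $n$, and $\overline{\bigcup_nC_n}\neq\overline C$ for all $C\in\C$. Then $X$ fails \textup{(R)}.
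\end{lemma}
\begin{proof}
Suppose that the large family $\{\overline C\setsep C\in\C\}$ contains a rich family $\R$. Since $\R$ is large, there is a club $\D\subset\C$ with $\overline C\in\R$ for all $C\in\D$. For the corresponding sequence, $\sigma$-closedness gives $\overline{\bigcup_nC_n}\in\R$, a contradiction.
\end{proof}

\section{Spaces in which suitable models generate rich families}\label{s:positive}

In this section we prove Theorem~\ref{t:main2} in the stronger form considered in \cite{cuthKalenda} and \cite[Theorem 15]{c18}. In the terminology of those papers, \emph{suitable models generate nice rich families in $X$} if for all $\Phi$ and $Y$ there is a family $\M$ of sets $M\prec(\Phi;Y)$ such that $\{X_M\setsep M\in\M\}$ is rich and
\[
M\subset N\iff X_M\subset X_N\qquad(M,N\in\M).
\]
This clearly implies (R).

Call $U\subset X$ \emph{countably open} if every countable set whose closure meets $U$ itself meets $U$. Open sets are countably open. The following argument is a topological version of the proof of \cite[Theorem 2.7]{cuthKalenda}, with a point-countable family in the role of a minimal system.

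\begin{thm}\label{t:gener}
Let $X$ be a topological space, $(x_i)_{i\in I}$ a family of points of $X$ and $(U_i)_{i\in I}$ a family of nonempty countably open sets. Suppose that for each $x\in X$ there is a countable set $I_x\subset I$ with
\[
x\in\overline{\{x_i\setsep i\in I_x\}}\qquad\text{and}\qquad\{i\in I\setsep x\in U_i\}\subset I_x.
\]
Then suitable models generate nice rich families in $X$.
\end{thm}
\begin{proof}
Pick $y_i\in U_i$. Let $\Phi$ and $Y$ be given. We may assume that $\Phi$ includes $\Phi_0$, that $Y\supset Y_0$, and that the mappings $i\mapsto x_i$, $i\mapsto y_i$ and $x\mapsto I_x$ belong to $Y$. Then every $M\prec(\Phi;Y)$ satisfies
\begin{equation}\label{eq:recover}
I\cap M=\{i\in I\setsep U_i\cap X_M\neq\emptyset\}.
\end{equation}
Indeed, if $i\in I\cap M$, then $y_i\in U_i\cap M$. If $U_i$ meets $X_M$, then it contains some $x\in X\cap M$, and $i\in I_x\subset M$.

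Take $A\mapsto M(A)$ from Fact~\ref{f:models}(ii). Let $\C$ be the club of all $A\in[I]^{\leq\omega}$ with $I\cap M(A)=A$, and put $\M:=\{M(A)\setsep A\in\C\}$. If $A,B\in\C$ and $X_{M(A)}\subset X_{M(B)}$, then $A\subset B$ by \eqref{eq:recover}, so $M(A)\subset M(B)$. The converse implication is trivial.

If $C\subset X$ is countable and $A\in\C$ contains $\bigcup_{x\in C}I_x$, then $\overline C\subset X_{M(A)}$. This gives cofinality. If $A_n\in\C$ and the sets $X_{M(A_n)}$ increase, then the sets $A_n$ increase. Hence $A:=\bigcup_nA_n\in\C$ and $M(A)=\bigcup_nM(A_n)$. Therefore $\overline{\bigcup_nX_{M(A_n)}}=X_{M(A)}$, which gives $\sigma$-closedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
We may assume $X\neq\emptyset$. In each case we check the hypothesis of Theorem~\ref{t:gener}.

(i) Let $(U_i)_{i\in I}$ list the $\pi$-base without repetitions and pick $x_i\in U_i$. These points form a dense set, so countable tightness provides the sets $I_x$.

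(ii) By a theorem of B.~\`E.~Shapirovskii, every countably tight compact Hausdorff space has a point-countable $\pi$-base; see \cite{js} for a proof. Hence (i) applies.

(iii) Let $I$ be the set of $x\in X$ for which $\{x\}$ is countably open. Put $x_i:=i$ and $U_i:=\{i\}$. We have to show that $X':=\bigcup\{\overline A\setsep A\in[I]^{\leq\omega}\}$ equals $X$. Note that $X'$ contains the closure of each of its countable subsets. If $X'\neq X$, there are a point $x$ and an open set $V$ with $V\setminus X'=\{x\}$. Since $x\notin I$, there is a countable set $A$ with $x\in\overline A\setminus A$. Then $A\cap V\subset X'$ and $x\in\overline{A\cap V}\subset X'$, a contradiction.

(iv) If $X$ is separable, take a dense sequence $(x_i)_{i<\omega}$ and $U_i:=X$. Otherwise choose $(x_i)_{i<\omega_1}$ so that the sets $F_i:=\overline{\{x_j\setsep j<i\}}$, $i<\omega_1$, cover $X$, and put $U_i:=X\setminus F_i$.
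\end{proof}

\section{Spaces in which suitable models do not generate rich families}\label{s:negative}

This section contains the proof of Theorem~\ref{t:main1}. We first ignore separation axioms. Call a topological space \emph{admissible} if its countable subsets have countable closures and it has a well-ordering of type $\omega_2$ all of whose initial segments are closed.

\begin{thm}\label{t:core}
There is an admissible space without property \textup{(R)}.
\end{thm}

We define $\aleph_2$ functions from $\omega_1$ to $\omega_1$ and give two constructions. One works if these functions have a common bound modulo nonstationary sets, and the other works if they do not.

For each $\gamma<\omega_2$ fix an injection $e_\gamma:\gamma\to\omega_1$ and put
\[
H(\gamma,\xi):=\{\alpha<\gamma\setsep e_\gamma(\alpha)<\xi\},\qquad\xi<\omega_1.
\]
These countable sets increase with $\xi$, and each countable subset of $\gamma$ lies in one of them. Let $\C_0$ consist of all $m\in[\omega_2]^{\leq\omega}$ such that $0\in m$, $m$ is closed under successors, $\delta(m):=m\cap\omega_1$ is an ordinal, and
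\begin{equation}\label{eq:trace}
m\cap\gamma=H(\gamma,\delta(m))\qquad\text{for all }\gamma\in m.
\end{equation}
Condition \eqref{eq:trace} says that $m$ is closed under $e_\gamma$ and $e_\gamma^{-1}$ for $\gamma\in m$. Thus $\C_0$ is a club.

Let $S$ be the set of ordinals below $\omega_2$ of cofinality $\omega$. It splits into $\aleph_2$ disjoint stationary sets \cite[Chapter 8]{jech}. So there are $s:S\to\omega_2$ and $t:S\to\omega_1$ such that $s(\beta)<\beta$ for all $\beta\in S$, and the pair $(s,t)$ attains each value in $\omega_2\times\omega_1$ on a stationary set. Extend $t$ by $0$ to $\omega_2$ and define
\[
\varphi_\gamma(\xi):=t\big(\sup H(\gamma,\xi)\big),\qquad\gamma<\omega_2,\ \xi<\omega_1.
\]
Consider the following statement.
\begin{itemize}
\item[(B)] There are $h:\omega_1\to\omega_1$ and closed unbounded sets $E_\gamma\subset\omega_1$, $\gamma<\omega_2$, such that $\varphi_\gamma(\xi)\leq h(\xi)$ whenever $\xi\in E_\gamma$.
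\end{itemize}
Theorem~\ref{t:core} follows from the next two propositions.

\begin{proposition}\label{p:bounded}
If \textup{(B)} holds, there is an admissible space without property \textup{(R)}.
\end{proposition}

\begin{proposition}\label{p:unbounded}
If \textup{(B)} fails, there is an admissible space without property \textup{(R)}.
\end{proposition}

For the first one we need a well-known lemma from the combinatorics of Namba forcing. Games of this kind are used, for example, by B.~Veli\v{c}kovi\'c \cite{vel} and by M.~Foreman and M.~Magidor \cite{fm}. We include the proof.

\begin{lemma}\label{l:game}
For every club $\D$ in $[\omega_2]^{\leq\omega}$ there are $\delta<\omega_1$ and a closed unbounded set $E\subset\omega_2$ with the following property: for each $\beta\in E\cap S$ there is $m\in\D$ with $m\cap\omega_1=\delta$ and $\sup m=\beta$.
\end{lemma}
\begin{proof}
Take $f$ from Fact~\ref{f:kueker} for $\D$. For $\delta<\omega_1$ consider the game in whose $n$-th round player I picks $\alpha_n<\omega_2$ and player II picks $\gamma_n$ with $\alpha_n<\gamma_n<\omega_2$. Player II wins if
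\begin{equation}\label{eq:game}
\cl_f\big(\delta\cup\{\gamma_n\setsep n<\omega\}\big)\cap\omega_1=\delta.
\end{equation}
A win of I is witnessed after finitely many rounds. So the game is determined, by the Gale--Stewart theorem \cite{gs}.

Suppose that I has a winning strategy $\sigma_\delta$ for every $\delta$. Choose recursively $\gamma_n<\omega_2$ above all the $\aleph_1$ ordinals $\sigma_\delta(\gamma_0,\dots,\gamma_{n-1})$. The left-hand side of \eqref{eq:game} is a countable superset of $\delta$ which depends on $\delta$ monotonically and continuously. Hence \eqref{eq:game} holds for some $\delta$, and then $\sigma_\delta$ loses against $(\gamma_n)$.

Therefore II has a winning strategy $\tau$ for some $\delta$. Let $E$ consist of the limit ordinals $\beta\in[\omega_1,\omega_2)$ closed under $f$ and $\tau$. Given $\beta\in E\cap S$, let I play a cofinal sequence in $\beta$ and let II follow $\tau$. Then $m:=\cl_f(\delta\cup\{\gamma_n\setsep n<\omega\})$ is as required.
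\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bounded}]
We may assume that $h(\xi)\geq\xi$ for all $\xi$. For $\beta\in S$ put $g(\beta):=\min\{\xi\setsep t(\beta)\leq h(\xi)\}$. By (B),
\begin{equation}\label{eq:gsmall}
g(\beta)\leq\xi\qquad\text{whenever }\xi\in E_\gamma\text{ and }\beta=\sup H(\gamma,\xi)\in S.
\end{equation}
On the other hand, $t(\beta)>\sup_{\xi<\zeta}h(\xi)$ implies $g(\beta)\geq\zeta$. Hence
\begin{equation}\label{eq:glarge}
\{\beta\in S\setsep s(\beta)=\gamma,\ g(\beta)\geq\zeta\}\text{ is stationary for all }\gamma<\omega_2,\ \zeta<\omega_1.
\end{equation}

\emph{The topology.} Partition $\omega_2$ into unbounded sets $P_\gamma$, $\gamma<\omega_2$. For $\beta\in S$ put
\[
G_\beta:=H\big(s(\beta),g(\beta)\big)\setminus\omega_1.
\]
Say that $F\subset\omega_2$ \emph{activates} $\beta\in S$ if $F\cap P_{s(\beta)}\cap\beta$ is cofinal in $\beta$. Declare $F$ closed if $G_\beta\subset F$ for every $\beta$ activated by $F$. Activation passes to supersets, and a union of two sets activates $\beta$ only if one of them does. So we have defined a topology on $\omega_2$. Every ordinal is a closed set, because $G_\beta\subset s(\beta)<\beta$. Since the sets $G_\beta$ miss $\omega_1$,
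\begin{equation}\label{eq:omega1}
\overline F\cap\omega_1=F\cap\omega_1\qquad\text{for all }F\subset\omega_2.
\end{equation}

\emph{Closures of typical countable sets.} Fix a club $\C\subset\C_0$ whose members $m$ satisfy:
\begin{itemize}
\item[(a)] $\delta(m)\in E_\gamma$ for all $\gamma\in m$;
\item[(b)] if $m$ meets $P_\gamma$, then $\gamma\in m$; and if $\gamma\in m$, then $m\cap P_\gamma$ is cofinal in $m$;
\item[(c)] if $\alpha\in m$ and $\alpha+\eta\in m$, then $\eta\in m$.
\end{itemize}
All three conditions are ensured by closing under suitable functions. For (a), use the function $(\gamma,\xi)\mapsto\min(E_\gamma\setminus(\xi+1))$.

Let $m\in\C$ activate some $\beta<\sup m$. By (b), $s(\beta)\in m$. For $\gamma:=\min(m\setminus\beta)$ we have $\beta=\sup(m\cap\gamma)=\sup H(\gamma,\delta(m))$. So $g(\beta)\leq\delta(m)$ by (a) and \eqref{eq:gsmall}, and then $G_\beta\subset m$ by \eqref{eq:trace}.

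It follows that $m\cap\gamma$ is closed whenever $\gamma\in m\in\C$. Every countable set lies in a set of this form, so the space is admissible. It also follows that $m\cup\overline{G_{\sup m}}$ is closed. Consequently,
\begin{equation}\label{eq:tail}
\overline m\subset m\cup s(\sup m)\qquad\text{for all }m\in\C.
\end{equation}

\emph{Failure of} (R). We verify the hypothesis of Lemma~\ref{l:criterion}. Let $\D\subset\C$ be a club. For each $\gamma<\omega_2$, let $\delta_\gamma$ be the ordinal given by Lemma~\ref{l:game} for the club $\{m\in\D\setsep\gamma\in m\}$. Fix $\delta$ such that $\delta_\gamma=\delta$ for unboundedly many $\gamma$.

We claim that each countable $A\subset\omega_2\setminus\omega_1$ lies in $\overline m$ for some $m\in\D$ with $\delta(m)=\delta$. Pick $\gamma$ and $\zeta$ with $\delta_\gamma=\delta$ and $A\subset H(\gamma,\zeta)$. By \eqref{eq:glarge} and Lemma~\ref{l:game}, there is $m\in\D$ with $\gamma\in m$ and $\delta(m)=\delta$ such that $\beta:=\sup m$ satisfies $s(\beta)=\gamma$ and $g(\beta)\geq\zeta$. By (b), $m$ activates $\beta$. Thus $A\subset G_\beta\subset\overline m$, which proves the claim.

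Using the claim, choose recursively $m_n\in\D$ with $\delta(m_n)=\delta$ such that $\omega_1\in\overline{m_0}$ and, writing $\beta_n:=\sup m_n$,
\[
(m_n\setminus\omega_1)\cup\{\beta_n,\beta_n+\delta\}\subset\overline{m_{n+1}}.
\]
The claim applies at each step because ordinals are closed, so that $\omega_1<\beta_0<\beta_1<\dots$. As $m_n\cap\omega_1=\delta\subset m_{n+1}$, we have $m_n\subset\overline{m_{n+1}}$.

Suppose that $\overline{\bigcup_nm_n}=\overline m$ for some $m\in\C$. Then $\delta(m)=\delta$ by \eqref{eq:omega1}, and $\sup m=\sup_n\beta_n$ since ordinals are closed. Take $n$ with $\beta_n\geq s(\sup m)$. By \eqref{eq:tail}, both $\beta_n$ and $\beta_n+\delta$ belong to $m$. Now (c) gives $\delta\in m\cap\omega_1=\delta$, which is absurd.
\end{proof}

In the second construction, the closure of a typical countable set need not agree with that set on a final segment. We control it by a lexicographic order instead. Identify each set of ordinals with its increasing enumeration. Write $a\lelex b$ if either $a$ is an initial segment of $b$, or the enumerations differ at a place where both are defined and $a$ has the smaller entry at the first such place. This is a linear order with the following properties.
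\begin{itemize}
\item[(L1)] If $a\lelex b\lelex c$ and $a$ is an initial segment of $c$, then $a$ is an initial segment of $b$.
\item[(L2)] There is no strictly decreasing $\omega_1$-sequence of sets of a fixed countable order type $\theta$.
\end{itemize}
Indeed, if (L1) failed, the first difference between $a$ and $b$ would show that $c\ltlex b$. In a sequence as in (L2), induction on $i<\theta$ shows that the $i$-th entries are eventually nonincreasing, hence eventually constant. Since $\theta$ is countable, the sequence itself would be eventually constant.

\begin{proof}[Proof of Proposition~\ref{p:unbounded}]
For $u<\omega_2$ and $\xi<\omega_1$ define a countable subset of $u$ by
\[
J(u,\xi):=\bigcup\big\{H(\gamma,\varphi_j(\xi))\setsep\gamma,j\in H(u,\xi)\big\}.
\]
Let $\C$ be the club of all $m\in\C_0$ such that $J(u,\xi)\subset m$ whenever $u\in m$ and $\xi<\delta(m)$. Call $\alpha<\omega_2$ \emph{$\xi$-good} if $\alpha\in m$ for some $m\in\C$ with $\delta(m)=\xi$. For all $\alpha$ and $\xi$ put $a_\xi(\alpha):=H(\alpha,\xi)\cup\{\alpha\}$. By \eqref{eq:trace},
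\begin{equation}\label{eq:initial}
a_{\delta(m)}(\alpha)=m\cap(\alpha+1)\qquad\text{whenever }\alpha\in m\in\C.
\end{equation}
For a countable set $b\subset\omega_2$ let
\[
W_\xi(b):=\{\alpha\setsep\alpha\text{ is $\xi$-good and }a_\xi(\alpha)\lelex b\},
\]
and put $K(u,\xi):=J(u,\xi)\cap W_\xi(a_\xi(u))$. Note that $m\subset W_{\delta(m)}(m)$ for $m\in\C$.

\emph{The topology.} Let $Z:=\omega_2\times\omega_1$. For a nonzero limit ordinal $\xi<\omega_1$, say that $F\subset Z$ \emph{activates} $(u,\xi)$ if $\{\zeta<\xi\setsep(u,\zeta)\in F\}$ is cofinal in $\xi$. Declare $F$ closed if $K(u,\xi)\times\xi\subset F$ for every pair $(u,\xi)$ activated by $F$. As before, this defines a topology.

Order $Z$ by the first coordinate and then by the second. This well-ordering has type $\omega_2$, and its initial segments are closed because $K(u,\xi)\subset u$. Moreover,
\begin{equation}\label{eq:rect}
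b\times\delta\text{ is closed if }K(u,\xi)\subset b\text{ for all }u\in b\text{ and }\xi\leq\delta.
\end{equation}
Every countable subset of $Z$ lies in a countable rectangle of this kind, so $Z$ is admissible. By \eqref{eq:rect}, each set $\omega_2\times\delta$ is closed as well.

We claim that
\begin{equation}\label{eq:W}
W\times\delta\text{ is closed whenever }W\text{ is a union of sets of the form }W_\delta(b).
\end{equation}
Let $u\in W$. By transitivity, $W_\delta(a_\delta(u))\subset W$. In particular $K(u,\delta)\subset W$. Now let $\xi<\delta$ and $\alpha\in K(u,\xi)$. Choose $m\in\C$ with $u\in m$ and $\delta(m)=\delta$. Then $\alpha\in J(u,\xi)\subset m\cap u$. So $\alpha$ is $\delta$-good and, by \eqref{eq:initial}, $a_\delta(\alpha)$ is an initial segment of $a_\delta(u)$. Hence $\alpha\in W$, and \eqref{eq:W} follows from \eqref{eq:rect}.

\emph{A sequence with increasing closures.} Write $\widehat m:=m\times\delta(m)$. The mapping $m\mapsto\widehat m$ is an order isomorphism of $\C$ onto a club in $[Z]^{\leq\omega}$, and it preserves unions of increasing sequences. We apply Lemma~\ref{l:criterion} to this club. Its subclubs have the form $\{\widehat m\setsep m\in\D\}$, where $\D\subset\C$ is a club. Fix such a $\D$.

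For each $\gamma<\omega_2$ there is $\delta=\delta_\gamma<\omega_1$ for which the set
\begin{equation}\label{eq:unb}
\{\varphi_j(\delta)\setsep\gamma,j\in m\text{ for some }m\in\D\text{ with }\delta(m)=\delta\}
\end{equation}
is unbounded in $\omega_1$. To see this, suppose that for some $\gamma$ the set \eqref{eq:unb} has an upper bound $h(\delta)<\omega_1$ for every $\delta$. Given $j<\omega_2$, take a continuous increasing chain $(m_\xi)_{\xi<\omega_1}$ in $\D$ with $\gamma,j\in m_0$ and $\delta(m_\xi)\in m_{\xi+1}$. The ordinals $\delta(m_\xi)$ form a closed unbounded set on which $\varphi_j\leq h$. This is (B), contrary to our assumption.

Put $r_\gamma:=H(\gamma,\delta_\gamma)$. If $\gamma$ has cofinality $\omega_1$, then $r_\gamma$ is bounded in $\gamma$. By Fodor's lemma, there are a stationary set $\Gamma\subset\omega_2$ and ordinals $\delta,\theta<\omega_1$ and $\beta<\min\Gamma$ such that, for all $\gamma\in\Gamma$,
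\[
\delta_\gamma=\delta,\qquad r_\gamma\subset\beta,\qquad r_\gamma\text{ has order type }\theta.
\]
Call $\gamma\in\Gamma$ exceptional if $\{\gamma'\in\Gamma\setsep r_\gamma\lelex r_{\gamma'}\}$ is bounded in $\omega_2$. If there were unboundedly many exceptional ordinals, we could choose an $\omega_1$-sequence of them along which $r_\gamma$ strictly decreases, contradicting (L2). After deleting a bounded part of $\Gamma$, we may therefore assume that there are none.

We choose recursively $\gamma_n\in\Gamma$ and $m_n\in\D$ with $\gamma_n\in m_n$ and $\delta(m_n)=\delta$. Start with any such pair. Given $\gamma_n$ and $m_n$, pick $\gamma_{n+1}\in\Gamma$ above $\sup m_n$ with $r_{\gamma_n}\lelex r_{\gamma_{n+1}}$. The set \eqref{eq:unb} is unbounded for $\gamma=\gamma_{n+1}$. So we can choose $m_{n+1}$ in such a way that
\begin{equation}\label{eq:cover}
m_n\subset H\big(\gamma_{n+1},\varphi_j(\delta)\big)\qquad\text{for some }j\in m_{n+1}.
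\end{equation}
The set $b_n:=a_\delta(\gamma_n)=r_{\gamma_n}\cup\{\gamma_n\}$ is an initial segment of $m_n$. All the sets $b_n$ have order type $\theta+1$, and $b_n\ltlex b_{n+1}$. Hence
\begin{equation}\label{eq:lex}
m_n\ltlex b_{n+1}\lelex m_{n+1}.
\end{equation}
Take $u\in m_{n+1}$ above $\gamma_{n+1}$ and above the ordinal $j$ from \eqref{eq:cover}. Then $\gamma_{n+1},j\in H(u,\delta)$, so $m_n\subset J(u,\delta)$. Each $\alpha\in m_n$ is $\delta$-good and satisfies
\[
a_\delta(\alpha)\lelex m_n\ltlex b_{n+1}\lelex a_\delta(u).
\]
Thus $m_n\subset K(u,\delta)$. Since $\widehat m_{n+1}$ activates $(u,\delta)$, the closure of $\widehat m_{n+1}$ contains $\widehat m_n$.

\emph{Failure of} (R). Suppose that $\bigcup_n\widehat m_n$ and $\widehat m$ have the same closure for some $m\in\C$. The sets $\omega_2\times\xi$ are closed, so $\delta(m)=\delta$. Applying \eqref{eq:W} twice, we obtain
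\[
\bigcup_nm_n\subset W_\delta(m)\qquad\text{and}\qquad m\subset\bigcup_nW_\delta(m_n).
\]
The first inclusion gives $b_k\lelex m$ for all $k$. The closed set $\beta\times\omega_1$ omits $(\gamma_0,0)$, so there is $\alpha\in m\setminus\beta$. The second inclusion gives $n$ with $a_\delta(\alpha)\lelex m_n$. By \eqref{eq:lex},
\[
a_\delta(\alpha)\lelex b_k\lelex m\qquad\text{for all }k>n.
\]
Since $a_\delta(\alpha)$ is an initial segment of $m$, (L1) yields $\alpha\in b_k\setminus\beta=\{\gamma_k\}$ for all $k>n$. This is impossible, as the ordinals $\gamma_k$ are distinct. So Lemma~\ref{l:criterion} applies.
\end{proof}

This proves Theorem~\ref{t:core}. Two more lemmas turn its space into the spaces of Theorem~\ref{t:main1}.

\begin{lemma}\label{l:transfer}
Let $Z$ and $X$ be topological spaces and $T:[Z]^{\leq\omega}\to[X]^{\leq\omega}$ an $\omega$-monotone mapping. Suppose that the sets $\overline{T(A)}$ cover $X$ and that
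\[
\overline{T(A)}\subset\overline{T(B)}\iff\overline A\subset\overline B\qquad(A,B\in[Z]^{\leq\omega}).
\]
If $Z$ fails \textup{(R)}, then some large subfamily of $\S(X)$, consisting of sets of the form $\overline{T(A)}$, contains no rich family.
\end{lemma}
\begin{proof}
The formula $\Theta(\overline A):=\overline{T(A)}$ defines an order embedding $\Theta:\S(Z)\to\S(X)$. An increasing sequence $(F_n)$ in $\S(Z)$ can be written as $(\overline{A_n})$ with $A_n$ countable and increasing. Hence $\Theta(\overline{\bigcup_nF_n})=\overline{\bigcup_n\Theta(F_n)}$.

Let $\C$ be a club in $[Z]^{\leq\omega}$ such that $\F:=\{\overline C\setsep C\in\C\}$ contains no rich family. If $\R\subset\Theta[\F]$ were rich, then $\Theta^{-1}[\R]\subset\F$ would be cofinal and $\sigma$-closed by the previous paragraph. So it remains to show that $\Theta[\F]$ is large.

Take $f$ from Fact~\ref{f:kueker} for $\C$. For $x\in X$ choose $A_x\in[Z]^{\leq\omega}$ with $x\in\overline{T(A_x)}$. For $B\in[X]^{\leq\omega}$ put
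\[
C_B:=\cl_f\Big(\bigcup_{x\in B}A_x\Big)\in\C,\qquad\phi(B):=B\cup T(C_B).
\]
Then $\phi$ is $\omega$-monotone and $\overline{\phi(B)}=\overline{T(C_B)}\in\Theta[\F]$.
\end{proof}

\begin{lemma}\label{l:regular}
For every admissible space $Z$ there is a zero-dimensional Hausdorff topology on the set $X:=Z\times\omega$ such that $\overline{A\times\omega}=\overline A\times\omega$ for all countable $A\subset Z$.
\end{lemma}
\begin{proof}
We may assume that $Z=\omega_2$ as a set and that all ordinals are closed. Recall that there is an independent family of $2^{\aleph_0}$ subsets of $\omega$: the intersection of finitely many of its members with the complements of finitely many other members is always infinite. Changing each member by a finite set preserves this property.

For $\gamma<\omega_2$, the set $[\gamma]^{\leq\omega}\times\omega$ has cardinality at most $\aleph_1^{\aleph_0}=2^{\aleph_0}$. So for each $\gamma$ we can fix an independent family
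\[
\big(N_\gamma(a,n)\setsep a\in[\gamma]^{\leq\omega},\ n<\omega\big)\qquad\text{with}\qquad\min N_\gamma(a,n)=n.
\]
For a countable closed set $F\subset Z$ and $n<\omega$ put
\[
U(F,n):=\{(\gamma,k)\in X\setsep\gamma\notin F,\ k\in N_\gamma(F\cap\gamma,n)\}.
\]
Give $X$ the topology generated by these sets and their complements. It is zero-dimensional.

If $\gamma\notin F$, then $U(F,k)$ contains $(\gamma,k)$ and misses $F\times\omega$. Hence $F\times\omega$ is closed, which gives $\overline{A\times\omega}\subset\overline A\times\omega$ for countable $A$. Points $(\gamma,k)$ and $(\gamma',k')$ are separated by $U(\emptyset,k')$ if $k<k'$, and by $U(\overline{\{\gamma\}},k')$ if $\gamma<\gamma'$. So $X$ is Hausdorff.

For the remaining inclusion, let $\alpha\in\overline A$ and $k<\omega$. Consider a basic neighbourhood
\[
V=\bigcap_{i\in P}U(F_i,n_i)\setminus\bigcup_{j\in Q}U(F_j,n_j)
\]
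of $(\alpha,k)$, where $P$ and $Q$ are finite. The closed set $\alpha\cup\bigcup_{i\in P}F_i$ omits the point $\alpha$. So there is $\gamma\in A$ with $\gamma\geq\alpha$ and $\gamma\notin\bigcup_{i\in P}F_i$. If $\gamma=\alpha$, then $(\alpha,k)\in V\cap(A\times\omega)$.

Let $\gamma>\alpha$. Whether $(\alpha,k)\in U(F,n)$ depends only on the pair $(F\cap\gamma,n)$. Therefore $(F_i\cap\gamma,n_i)\neq(F_j\cap\gamma,n_j)$ for $i\in P$ and $j\in Q$. By independence, there is
\[
l\in\bigcap_{i\in P}N_\gamma(F_i\cap\gamma,n_i)\setminus\bigcup_{j\in Q}N_\gamma(F_j\cap\gamma,n_j).
\]
Then $(\gamma,l)\in V\cap(A\times\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
(i) Take $Z$ from Theorem~\ref{t:core} and $X$ from Lemma~\ref{l:regular}. Then $|X|=\aleph_2$, and countable subsets of $X$ have countable closures. By Lemma~\ref{l:transfer} with $T(A):=A\times\omega$, the space $X$ fails (R).

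(ii) On the same set $X$, the closure operator $B\mapsto\bigcup\{\overline A\setsep A\in[B]^{\leq\omega}\}$ defines a countably tight topology. It is finer than the original one, hence Hausdorff, and countable sets keep their closures. Apply Lemma~\ref{l:transfer} with $T(A):=A$.

(iii) Let $X$ be the space from (i) and let $L$ be the vector space with Hamel basis $X$. Give $L$ the weakest topology in which the linear extensions of all continuous real functions on $X$ are continuous. Since $X$ is Tychonoff, $L$ is a Hausdorff locally convex space. Its dimension is $\aleph_2$.

For countable $A\subset X$ put $T(A):=\spn_\qe A$. We claim that $\overline{T(A)}=\spn\overline A$, where the closure on the right is taken in $X$. The inclusion ``$\supset$'' holds because $\overline{T(A)}$ is a closed linear subspace and the inclusion $X\to L$ is continuous. If $v\notin\spn\overline A$, then the finite support of $v$ contains a point $x\notin\overline A$. Take a continuous function on $X$ which equals $1$ at $x$ and vanishes on $\overline A$ and on the rest of the support. Its linear extension vanishes on $T(A)$ but not at $v$. This proves the claim.

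The mapping $T$ is $\omega$-monotone and the sets $\spn\overline A$ cover $L$. Since $X$ is linearly independent, $\spn\overline A\subset\spn\overline B$ if and only if $\overline A\subset\overline B$. Lemma~\ref{l:transfer} now gives a large family of closed separable linear subspaces of $L$ with no rich subfamily.
\end{proof}

\end{document}
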